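\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsthm,mathtools,enumitem}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exl}{Example}
\newtheorem*{remsmain}{Remarks on Theorem 1.1}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cauchy}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Sharp criteria for the space of Cauchy hypersurfaces]{Sharp criteria for completeness, injectivity, and local compactness of the space of Cauchy hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 53C23, 53C50. Secondary: 51K10, 54E35, 57N20.}
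\keywords{Lorentzian geometry, Cauchy hypersurfaces, completeness, injective metric spaces}

\begin{document}

\begin{abstract}
We show that the space of Cauchy hypersurfaces of any globally hyperbolic spacetime, with the Hausdorff-type metric of Lange and Peteranderl, is geodesic and finitely hyperconvex. We determine exactly when it is complete, injective, locally compact, or proper. Completeness and injectivity are governed by a number attached to the ideal points of the spacetime, and both are strictly weaker than timelike Cauchy completeness. These results also hold in synthetic Lorentzian settings. For a spatially compact smooth spacetime, the space is a contractible Hilbert cube manifold.
\end{abstract}

\maketitle

\section{Introduction and main results}

By Geroch's theorem \cite{Ge70}, a spacetime is globally hyperbolic precisely when it contains a Cauchy hypersurface, a set that each inextendible timelike curve meets in exactly one point. In general no such hypersurface is preferred, so it is natural to study all of them at once. Monclair \cite{Mo23} did so for compact spacelike ones by means of an $L^2$-metric. Lange and Peteranderl \cite{LP26}, building on Bahn and Ehrlich \cite{BE99}, proved that
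\[
 d_J(S,T)\coloneqq \sup_{x\in S,\,y\in T}\bigl(d(x,y)+d(y,x)\bigr)
\]
is an extended metric on the set $\Cauchy_M$ of all Cauchy hypersurfaces of a globally hyperbolic spacetime $(M,g)$. Here $d$ is the Lorentzian distance, and \emph{extended} means that the value $\infty$ may occur.

Their main result \cite[Theorem~1.1]{LP26} gives sufficient conditions for further properties. The space $\Cauchy_M$ is complete if $M$ is timelike Cauchy complete, locally compact if $M$ is spatially compact (has a compact Cauchy hypersurface), and proper and geodesic if both hold. Takahashi \cite{Ta26} then showed that $\Cauchy_M$ is proper and injective if $M$ is spatially compact and timelike geodesically complete. Heidenreich and Lange \cite{HL26} proved that $M$ is timelike Cauchy complete if and only if all its timelike rays have infinite length. In particular, timelike geodesic completeness is the stronger of the two completeness assumptions.

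In this work we remove all hypotheses from the statement about geodesics and replace the other sufficient conditions by necessary and sufficient ones. The obvious guess is that $\Cauchy_M$ is complete exactly when $M$ is timelike Cauchy complete. This is false, even for spatially compact $M$. The correct criterion involves the following quantity. For future inextendible timelike curves $\sigma,\gamma:[0,\infty)\to M$ we put
\begin{equation}\label{eq:depth}
 \hat d(\sigma,\gamma)\coloneqq\lim_{s\to\infty}\lim_{t\to\infty}d(\sigma(s),\gamma(t)),
 \qquad
 \dep(\gamma)\coloneqq\sup_\sigma \hat d(\sigma,\gamma)\in[0,\infty],
\end{equation}
and call $\dep(\gamma)$ the \emph{depth} of $\gamma$. It measures how far the ideal endpoint of $\gamma$, in the sense of \cite{GKP72}, lies to the future of future ideal points. The depth of a past inextendible timelike curve is defined by reversing time.

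An extended metric space is \emph{(finitely) hyperconvex} if every (finite) non-empty family of closed balls $\bar B(p_i,r_i)$ with finite radii and $\dist(p_i,p_j)\le r_i+r_j$ has a common point. For metric spaces, hyperconvexity is equivalent to injectivity, and it implies completeness \cite{AP56}. A \emph{conical bicombing} \cite{DL15} assigns to all $p,q$ at finite distance a constant speed geodesic $c_{pq}:[0,1]\to$ (the space) from $p$ to $q$ such that
\[
 \dist(c_{pq}(t),c_{p'q'}(t))\le(1-t)\dist(p,p')+t\dist(q,q')\qquad(0<t<1).
\]
A space is \emph{proper} if its closed balls of finite radius are compact.

\begin{thm}\label{thm:main}
For every smooth, globally hyperbolic spacetime $(M,g)$, the space $(\Cauchy_M,d_J)$ is geodesic, carries a conical bicombing, and is finitely hyperconvex. Furthermore, it is
\begin{enumerate}
\item complete if and only if every future or past inextendible timelike curve has positive depth;
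\item hyperconvex if and only if every such curve has infinite depth;
\item locally compact if and only if $M$ is spatially compact;
\item proper if and only if $M$ is spatially compact and every such curve has positive depth. In this case all depths are infinite.
\end{enumerate}
The same is true for the Cauchy sets of every Lorentzian space that satisfies the standing assumptions of Section~\ref{sec:prelim}.
\end{thm}

\begin{remsmain}
(a) A smooth, globally hyperbolic spacetime is timelike Cauchy complete if and only if $\hat d(\gamma,\gamma)=\infty$ for all future inextendible timelike curves $\gamma$, and dually for the past. This is Condition~B of \cite{LP26}; see \cite{Be76} and \cite[Corollary~4.10]{LP26}. Such spacetimes therefore have a hyperconvex space of Cauchy hypersurfaces, whether or not they are spatially compact. So Theorem~\ref{thm:main} contains the injectivity theorem of \cite{Ta26}. It also contains \cite[Theorem~1.1]{LP26}, including the statement there about weak Cauchy sets of timelike geodesically complete spacetimes: these are Cauchy sets by \cite{HL26} and \cite[Corollary~5.8]{LP26}.

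(b) The implication ``only if'' in (iii) needs just one point of $\Cauchy_M$ with a compact neighborhood.

(c) The standing assumptions hold, for instance, in separable, globally hyperbolic Lorentzian length spaces in the sense of Kunzinger and S\"amann. The compactness statements of \cite{LP26} were proved there for manifolds only. In contrast to some results of \cite{LP26}, we do not allow a chronological boundary.
\end{remsmain}

On manifolds the criteria can be checked along geodesics. A \emph{future timelike ray} is a future inextendible unit speed timelike geodesic $\sigma:[0,b)\to M$ all of whose segments are maximal. It is a \emph{future $S$-ray} if it starts on $S$ and $d(S,\sigma(t))=t$ for all $t$; cf.~\cite{EG92}. Past rays are defined dually.

\begin{thm}\label{thm:smooth}
Let $(M,g)$ be a smooth, globally hyperbolic spacetime.
\begin{enumerate}
\item The depth conditions in Theorem~\ref{thm:main} need only be checked for future and past timelike rays of finite length.
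\item $\Cauchy_M$ is proper if and only if there is a compact Cauchy hypersurface $S$ such that all future and past $S$-rays have infinite length.
\item Neither of the implications
\[
 M\text{ timelike Cauchy complete}\ \Longrightarrow\ \Cauchy_M\text{ hyperconvex}\ \Longrightarrow\ \Cauchy_M\text{ complete}
\]
can be reversed. Among spatially compact spacetimes the second one is an equivalence, but the first one is not.
\end{enumerate}
\end{thm}

Minguzzi \cite[Remark~2.5]{Mi26} observed that, for compact acausal $S$, the ray condition in (ii) is equivalent to the Cauchy property of the level sets of the distance to $S$. Our last theorem identifies the local topology in case (iii) of Theorem~\ref{thm:main}. For products $(\R\times\Sigma,-dt^2+h)$ with $\Sigma$ compact, it complements Takahashi's description of $\Cauchy_M$ as $\R\times[0,1]^{\N}$ in the split case of Bartnik's conjecture \cite{Ta26}.

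\begin{thm}\label{thm:Q}
If $(M,g)$ is a smooth, spatially compact, globally hyperbolic spacetime, then $\Cauchy_M$ is a contractible manifold modeled on the Hilbert cube $[0,1]^{\N}$.
\end{thm}

The proofs rest on two facts. Signed distance functions realize $\Cauchy_M$ as a $1$-Lipschitz retract of a convex set of functions with the supremum distance (Proposition~\ref{prp:retract}), and the depth of a curve is the infimum of its distances from all Cauchy hypersurfaces (Proposition~\ref{prp:duality}). Signed distances and the order on $\Cauchy_M$ are also the tools of \cite{Mi26,Ta26}. Deriving injectivity from a lattice with an order preserving action of $\R$ is an idea that appears in \cite{Ha21}.

\medskip
\textbf{Structure of the paper.} Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:inext} describes Cauchy sets through their pasts. Section~\ref{sec:depth} treats the depth and contains the examples for Theorem~\ref{thm:smooth}. The three theorems are proved in Section~\ref{sec:metric}. Appendix~\ref{app:question} answers a question of \cite{LP26} about the definiteness of $d_J$.

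\section{Lorentzian geometry preliminaries}\label{sec:prelim}

Spacetimes are connected, time-oriented Lorentzian manifolds of dimension at least two and signature $(-,+,\dots,+)$; see \cite{BEE96} for their causality theory. Most of our arguments use only the following structure.

Let $X$ be a non-empty, second countable Hausdorff space with a closed partial order $\le$ and a continuous function $d:X\times X\to[0,\infty)$. We write $x\ll y$ if $d(x,y)>0$, and define $I^\pm$ and $J^\pm$ from $\ll$ and $\le$ as usual. A continuous curve $\gamma$ is \emph{causal} resp.~\emph{timelike} if $\gamma(s)\le\gamma(t)$ resp.~$\gamma(s)\ll\gamma(t)$ for $s<t$. Our \emph{standing assumptions} are as follows.
\begin{enumerate}[label=(A\arabic*)]
\item $x\ll y$ implies $x\le y$, and $d(x,z)\ge d(x,y)+d(y,z)$ for $x\le y\le z$.
\item $J^+(K)\cap J^-(K')$ is compact for compact $K,K'\subset X$.
\item $I^+(x)$ and $I^-(x)$ are non-empty for all $x$.
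\item Any two points $x\ll z$ are joined by a timelike curve. They are also joined by a causal curve all of whose points $y$ satisfy $d(x,z)=d(x,y)+d(y,z)$.
\end{enumerate}
They hold in smooth, globally hyperbolic spacetimes. By \cite[Section~2]{LP26} they also hold in the following spaces, provided these are separable:
\begin{itemize}
\item globally hyperbolic Lorentzian length spaces in the sense of \cite{KS18};
\item timelike path-connected Lorentzian length spaces in the sense of \cite{BMS25} with empty chronological boundary;
\item timelike path-connected, globally hyperbolic length metric spacetimes in the sense of \cite{BM26}.
\end{itemize}
From now on, except in the appendix, $X$ satisfies the standing assumptions and $M$ denotes a smooth, globally hyperbolic spacetime. The assumptions are invariant under time reversal, so every statement has a time dual, which we use freely.

We collect some immediate consequences. The function $d(x,y)$ is non-decreasing in $y$ and non-increasing in $x$ with respect to $\le$, and $d(x,x)=0$. The sets $I^\pm(x)$ are open and contain $x$ in their closure. If $x\ll z$, there are points $y$ with $x\ll y\ll z$ arbitrarily close to $x$, and others arbitrarily close to $z$. The sets $J^\pm(K)$ are closed for compact $K$. By (A2) and (A3), $X$ is locally compact, and hence metrizable and $\sigma$-compact.

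For $A,B\subset X$ we write
\[
 d(A,B)\coloneqq\sup_{x\in A,\,y\in B}d(x,y),\qquad \diam A\coloneqq d(A,A),
\]
with $\sup\emptyset=0$, identifying points with singletons and curves with their images. Since $d(x,y)$ and $d(y,x)$ are never both positive, $d_J(A,B)=\max\{d(A,B),d(B,A)\}$.

A \emph{past set} is a set $W$ with $I^-(W)=W$, or equivalently an open set with $I^-(W)\subset W$. All sets $I^-(A)$ are past sets, and so are unions of past sets. A past set satisfies $I^-(\overline W)=W$, so its boundary is achronal. A causal curve that has left a past set does not return to it.

\section{Inextendible curves and Cauchy sets}\label{sec:inext}

Up to reparametrization, a \emph{future inextendible} causal curve is a causal curve $\gamma:[0,\infty)\to X$ without limit at $\infty$. \emph{Past inextendible} curves are defined on $(-\infty,0]$, and a curve on $\R$ is \emph{inextendible} if both its halves are. A \emph{Cauchy set} is a set met exactly once by each inextendible timelike curve, and $\Cauchy_X$ is the set of Cauchy sets.

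On manifolds, and in the setting of \cite{KS18}, one obtains the same Cauchy sets from piecewise smooth resp.~locally Lipschitz curves, because the points $\gamma(n)$ can be rejoined by timelike curves of that class; cf.~\cite[Remark~5.7]{LP26}. The next lemma is standard; cf.~\cite[Section~3]{LP26}.

\begin{lem}\label{lem:curves}
A future inextendible causal curve eventually stays outside $J^-(K)$ for every compact $K$. Every point is the initial point of a future inextendible timelike curve.
\end{lem}

\begin{proof}
If the first claim fails for $\gamma$, then $\gamma$ lies in the compact set $J^+(\gamma(0))\cap J^-(K)$. Any two accumulation points $p,q$ of $\gamma$ at $\infty$ satisfy $p\le q\le p$, as the order is closed. So $\gamma$ converges, a contradiction.

No set $I^+(x)$ is relatively compact. Otherwise $d(x,\cdot)$ would attain a positive maximum on its closure at some $y$, and any $z\gg y$ would give a larger value. So from any point we can construct a chain $x_0\ll x_1\ll\cdots$ that leaves every compact set, and join its points by timelike curves.
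\end{proof}

We call a past set \emph{tame} if it contains no future inextendible timelike curve. By Lemma~\ref{lem:curves}, $I^-(K)$ is tame for compact $K$. A union of two tame past sets is tame. For manifolds, the following lemma is related to the characterizations of future compact sets in \cite{Sa13}.

\begin{lem}\label{lem:escape}
If $W$ is a tame past set and $K$ is compact, then $J^+(K)\cap\overline W$ is compact.
\end{lem}

\begin{proof}
Call $x\in X$ \emph{good} if $I^+(p)\cap W$ is relatively compact for some $p\ll x$, and \emph{bad} otherwise. The bad points form a closed set. They lie in $\overline W$, since $I^+(p)\cap W=\emptyset$ for $p\notin\overline W$. If a compact set $C$ consists of good points, then covering it by finitely many such sets $I^+(p)$ shows that $J^+(C)\cap\overline W$ is compact. It therefore suffices to show that there are no bad points.

Let $x$ be bad and let $U$ be a relatively compact open neighborhood of $x$. We claim that $\partial U$ contains a bad point $z\ge x$. Choose $p_k\in U$ with $p_k\ll x$ and $p_k\to x$, and put $C_k=\partial U\cap J^+(p_k)$. A timelike curve from $p_k$ that leaves $U$ meets $C_k$, so
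\[
 I^+(p_k)\cap W\subset U\cup\bigl(J^+(C_k)\cap\overline W\bigr).
\]
The left side is not relatively compact. Hence the compact set $C_k$ contains a bad point $z_k$, and any accumulation point $z$ of $(z_k)$ proves the claim.

Now suppose that $z_0$ is bad. Exhaust $X$ by relatively compact open sets with $z_0\in U_0$ and $\overline{U_{n-1}}\subset U_n$. The claim gives bad points $z_n\in\partial U_n$, $n\geq 1$, with $z_0\le z_1\le\cdots$. Choose $w_0\ll z_0$, and inductively $w_n\ll z_n$ in the open neighborhood $I^+(w_{n-1})\setminus\overline{U_{n-1}}$ of $z_n$. All $w_n$ lie in $I^-(\overline W)=W$. Joining them by timelike curves yields a future inextendible timelike curve in $W$, a contradiction.
\end{proof}

\begin{lem}\label{lem:cauchy}
\begin{enumerate}
\item Let $S$ be a Cauchy set. Then $X$ is the disjoint union of $I^-(S)$, $S$, and $I^+(S)$, and $J^\pm(S)=S\cup I^\pm(S)=\overline{I^\pm(S)}$. Every future inextendible timelike curve eventually stays in $I^+(S)$. For compact $K$, the sets $J^\pm(K)\cap J^\mp(S)$ are compact.
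\item If a tame past set $W$ meets every past inextendible timelike curve, then $\partial W$ is a Cauchy set with $I^-(\partial W)=W$.
\item If one Cauchy set is compact, then all are, and $d_J$ is finite on $\Cauchy_X$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma~\ref{lem:curves}, every point, every compact timelike curve, and every future inextendible timelike curve lies on an inextendible timelike curve. This gives the achronality of $S$, the decomposition of $X$, and the statement on curves. The formula for $J^\pm(S)$ follows from the decomposition. In particular $I^-(S)$ is tame, and Lemma~\ref{lem:escape} and its dual give the compactness.

(ii) An inextendible timelike curve meets both $W$ and its complement. So it meets the achronal set $\partial W$, and does so once. We have $I^-(\partial W)\subset W$. Conversely, a future inextendible timelike curve starting in $W$ reaches $\partial W$.

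(iii) If $S$ is compact and $T\in\Cauchy_X$, then $T$ is a closed subset of the union of the two sets $J^\pm(S)\cap J^\mp(T)$, which are compact by (i). Finiteness follows from the continuity of $d$.
\end{proof}

In case (iii) we call $X$ \emph{spatially compact}. By (ii), for $S\in\Cauchy_X$ and a tame past set $V$,
\[
 S\vee V\coloneqq\partial\bigl(I^-(S)\cup V\bigr)
\]
is a Cauchy set with chronological past $I^-(S)\cup V$. This is our way of producing new Cauchy sets.

To obtain a first one, we use a function of Geroch type, as in Minguzzi's construction described in \cite[Appendix~A]{LP26}. Let $(z_k)_{k\ge1}$ be dense in $X$ and put
\begin{equation}\label{eq:theta}
 \theta(x)\coloneqq\sum_{k\ge1}2^{-k}\bigl(\min\{1,d(z_k,x)\}-\min\{1,d(x,z_k)\}\bigr).
\end{equation}
This function is continuous and $|\theta|\le1$. If $x\le y$ and $x\ne y$, then $\theta(x)<\theta(y)$, because some $z_k$ lies in the non-empty open set $I^-(y)\setminus J^-(x)$. Along a future inextendible timelike curve, each $d(\cdot,z_k)$ eventually vanishes, so $\theta$ is eventually positive. Dually, it is eventually negative towards the past. Hence $\partial\{\theta<0\}$ is a Cauchy set, and $\Cauchy_X\neq\emptyset$.

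\section{Completeness conditions}\label{sec:depth}

We define $\hat d$ and the depth in $X$ by \eqref{eq:depth}. By monotonicity both limits exist in $[0,\infty]$, and $\hat d(\sigma,\gamma)=\inf_s d(\sigma(s),\gamma)$. For other extensions of $d$ to ideal points, see \cite{ABS22}. If $X$ is timelike Cauchy complete, then $\hat d(\gamma,\gamma)=\infty$ for all $\gamma$ by \cite[Theorem~1.2]{LP26}, so all depths are infinite.

\begin{prp}\label{prp:duality}
Let $\gamma$ be a future inextendible timelike curve in $X$. For $c>\dep(\gamma)$, the set $V_c\coloneqq\{x\mid d(x,\gamma)>c\}\subset I^-(\gamma)$ is a tame past set, and $d(S\vee V_c,\gamma)\le c$ for all $S\in\Cauchy_X$. Moreover,
\[
 \dep(\gamma)=\inf_{S\in\Cauchy_X}d(S,\gamma).
\]
\end{prp}

\begin{proof}
The function $d(\cdot,\gamma)$ is lower semicontinuous and non-increasing, so $V_c$ is a past set. A future inextendible timelike curve $\sigma$ in $V_c$ would satisfy $\hat d(\sigma,\gamma)\ge c$, so $V_c$ is tame. The Cauchy set $S\vee V_c$ is disjoint from $V_c$, which gives $d(S\vee V_c,\gamma)\le c$ and hence ``$\ge$'' in the formula. Conversely, every future inextendible timelike curve $\sigma$ enters $I^+(S)$, so $\hat d(\sigma,\gamma)\le d(S,\gamma)$ for all $S\in\Cauchy_X$.
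\end{proof}

The proof of the next statement is a variant of the first variation argument of Heidenreich and Lange \cite{HL26}.

\begin{prp}\label{prp:rays}
If a future inextendible timelike curve $\gamma$ in $M$ has finite depth, then there is a future timelike ray $\sigma$ of finite length with $\dep(\sigma)\le\dep(\gamma)$.
\end{prp}

\begin{proof}
Choose $S\in\Cauchy_M$ with $C\coloneqq d(S,\gamma)<\infty$, and $t_0$ with $\gamma(t_0)\in I^+(S)$. Let $U=I^+(S)\cap I^-(\gamma(t_0))$ and pick $\varphi\in C_c^\infty(U)$ with $\max\varphi>C$. For integers $n>t_0$ we have $0<d(\cdot,\gamma(n))\le C$ on $U$. Hence $d(\cdot,\gamma(n))+\varphi$ attains its maximum over $U$ at some $x_n\in\supp\varphi$. Let $\sigma_n:[0,a_n]\to M$ be a maximal unit speed geodesic from $x_n$ to $\gamma(n)$, so that $a_n\le C$.

Let $d'$ be the Lorentzian distance of a convex neighborhood of $x_n$, and let $\varepsilon>0$ be small. Near $x_n$, the function $d'(\cdot,\sigma_n(\varepsilon))+a_n-\varepsilon$ is smooth and touches $d(\cdot,\gamma(n))$ from below at $x_n$. Its gradient at $x_n$ is $\dot\sigma_n(0)$ by the first variation formula. Therefore $\dot\sigma_n(0)=-\nabla\varphi(x_n)$, and a subsequence of these vectors converges to a unit timelike vector $v$.

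Let $\sigma:[0,b)\to M$ be the future inextendible geodesic with initial velocity $v$. Since $(\gamma(n))$ has no accumulation point, continuity of the geodesic flow gives $\liminf a_n\ge b$ along the subsequence. So $b\le C$, and $\sigma$ is a pointwise limit of the maximal geodesics $\sigma_n$. It is thus a ray, and it lies in $\overline{I^-(\gamma)}$. Being timelike and without last point, it lies in $I^-(\gamma)$. Hence $d(\cdot,\sigma)\le d(\cdot,\gamma)$, which gives the claim.
\end{proof}

The following two examples separate the completeness conditions. In both, $d_0$ denotes the Lorentzian distance of the metric $g_0$.

\begin{exl}[Spatially compact, all depths infinite, not timelike Cauchy complete]\label{ex:proper}
Let $(\Sigma,h)$ be any closed connected Riemannian manifold of positive dimension, let $N=\R\times\Sigma$ with $g_0=-dt^2+h$, and fix $p=(0,o)\in N$. Choose a smooth function $\Omega\ge1$ on $N\setminus\{p\}$ with $\Omega(t,o)\ge1/|t|$ for $-1<t<0$. Put
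\[
 M=N\setminus J^+(p)=\{(t,x)\mid t<\dist_h(x,o)\},\qquad g=\Omega^2g_0 .
\]
Then $\{t=-1\}$ is a compact Cauchy hypersurface of $M$.

A future inextendible timelike curve $\gamma$ in $M$ converges in $N$ to a point of $J^+(p)$. So $I^-(\gamma)$ contains the curve $\sigma(s)=(s,o)$, $-1\le s<0$. Every tail of $\sigma$ has infinite length, whence $\hat d(\sigma,\gamma)=\infty$. Along a past inextendible timelike curve we have $t\to-\infty$. Since $d\ge d_0\ge\Delta t-\diam_h\Sigma$, its depth is infinite, too.

On the other hand, for $x\ne o$ the points $x_j=(\dist_h(x,o)-1/j,x)$ form a timelike chain. It converges in $N$ to a point outside $M$ near which $\Omega$ is bounded. Hence $\sup_kd(x_j,x_{j+k})\to0$, and $M$ is not timelike Cauchy complete.
\end{exl}

\begin{exl}[All depths positive, some finite]\label{ex:complete}
Let $M=\{(u,v)\in\R^2\mid u<0\}$ with the flat metric $g_0=-du\,dv$, where $u$ and $v$ increase towards the future. It is globally hyperbolic, and $d_0=\sqrt{\Delta u\,\Delta v}$ on causally related pairs. For integers $j,k\ge1$ consider the causally convex boxes
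\[
 B_{k,j}=(-2^{1-j},-2^{-j})\times(-k+2^{-j},-k+2^{1-j}).
\]
They form a locally finite family in $M$. For fixed $k$ they accumulate at $(0,-k)$, and no causal curve meets two of them. Choose $0\le\varphi_{k,j}\in C_c^\infty(B_{k,j})$, scaled so that the supremum of $\int_c\varphi_{k,j}\,ds_0$ over all causal curves $c$ equals $2^{-k}$, where $ds_0$ is $g_0$-proper time. Put $g=(1+\sum\varphi_{k,j})^2g_0$. Then
\[
 d_0\le d\le d_0+1,\qquad\text{and}\qquad d(x,y)\ge2^{-k}\ \text{ if }B_{k,j}\subset I^+(x)\cap I^-(y).
\]
Since $d\geq d_0$, the depth is infinite for all past inextendible timelike curves, and for the future inextendible ones with $v\to\infty$.

Any other future inextendible timelike curve $\gamma$ converges to a point $(0,v_0)$. Choose $k\geq 1$ with $-k<v_0$, and let $\sigma(s)=(s,-k+s)$ for $-1\le s<0$. For each $s$ and all large $j$, the closure of $B_{k,j}$ lies in $I^+(\sigma(s))\cap I^-(\gamma)$. Hence $\dep(\gamma)\ge\hat d(\sigma,\gamma)\ge2^{-k}$. Conversely, any $\sigma$ with $\hat d(\sigma,\gamma)>0$ lies in $I^-(\gamma)$ and so converges to a point of $\{u=0\}$. Then $d_0(\sigma(s),\gamma)\to0$. Thus $0<\dep(\gamma)\le1$.
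\end{exl}

\section{The metric on the space of Cauchy sets}\label{sec:metric}

\subsection{Signed distance functions}

We first express $d_J$ in terms of pasts.

\begin{lem}\label{lem:diam}
For $S,T\in\Cauchy_X$ we have $d(S,T)=\diam\bigl(I^-(T)\setminus I^-(S)\bigr)$.
\end{lem}

\begin{proof}
For $x,y\in I^-(T)\setminus I^-(S)$ there are $s\in S$ and $t\in T$ with $s\le x$ and $y\ll t$, so $d(x,y)\le d(s,t)$. Conversely, let $s\in S$ and $t\in T$ with $s\ll t$. Then $s$ and all $y$ with $s\ll y\ll t$ lie in $I^-(T)\setminus I^-(S)$, and we can let $y\to t$.
\end{proof}

\begin{dfn}
A function $f:X\to\R$ is \emph{rushing} if $f(y)-f(x)\ge d(x,y)$ whenever $x\le y$. We denote by $\F$ the set of rushing functions that take a positive value on every future inextendible timelike curve and a negative value on every past inextendible one. The \emph{signed distance} to $S\in\Cauchy_X$ is $\tau_S\coloneqq d(S,\cdot)-d(\cdot,S)$.
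\end{dfn}

Rushing functions need not be continuous. They are preserved by adding constants and by convex combinations, pointwise limits, suprema, and infima, as long as the result is real-valued. They are monotone along causal curves, so $\F$ is convex.

For acausal Cauchy hypersurfaces in manifolds the next lemma is known; see \cite[Lemma~5.17]{LP26} and \cite[Proposition~2.9]{Mi26}. We need it for all Cauchy sets.

\begin{lem}\label{lem:tau}
For $S\in\Cauchy_X$, the function $\tau_S$ is finite, continuous, and belongs to $\F$. It is positive on $I^+(S)$, zero on $S$, and negative on $I^-(S)$. For $y\in I^+(S)$ there is $s\in S$ with $\tau_S(y)=d(s,y)$.
\end{lem}

\begin{proof}
On $I^-(q)$ we have $d(S,\cdot)=d(S\cap J^-(q),\cdot)$, and $S\cap J^-(q)$ is compact by Lemma~\ref{lem:cauchy}. With the dual statement, this gives finiteness, continuity, and the last claim. The signs are clear, so it remains to show that $\tau_S$ is rushing.

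Let $x\le y$. If $x\in J^+(S)$, take the supremum of $d(s,x)+d(x,y)\le d(s,y)$ over all $s\in S$ with $s\le x$. The case $y\in J^-(S)$ is dual. Otherwise $\tau_S(x)<0<\tau_S(y)$, and we may assume $x\ll y$. The causal curve from (A4) then meets $S$ in a point $s$, and $d(x,y)=d(x,s)+d(s,y)\le\tau_S(y)-\tau_S(x)$.
\end{proof}

For $f\in\F$, the past set $W_f\coloneqq I^-(\{f<0\})$ is contained in $\{f<0\}$. It is therefore tame, and it meets every past inextendible timelike curve. By Lemma~\ref{lem:cauchy},
\[
 Z(f)\coloneqq\partial W_f
\]
is a Cauchy set with past $W_f$. If $f$ is continuous, then $W_f=\{f<0\}$ and $f=0$ on $Z(f)$. In particular, $Z(\tau_S)=S$.

\begin{prp}\label{prp:retract}
For $f,f'\in\F$ and $S,T\in\Cauchy_X$ we have
\[
 d_J(Z(f),Z(f'))\le\|f-f'\|_\infty,\qquad d_J(S,T)=\|\tau_S-\tau_T\|_\infty .
\]
In particular, $d_J$ is an extended metric on $\Cauchy_X$.
\end{prp}

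\begin{proof}
Let $x\ll y$ be points of $W_{f'}\setminus W_f$. Then $f\ge0$ on $I^+(x)$, so $f(y)\ge d(x',y)$ whenever $x\ll x'\ll y$. Letting $x'\to x$ gives $d(x,y)\le f(y)\le f(y)-f'(y)$. By Lemma~\ref{lem:diam} and symmetry, the first claim follows, and with it ``$\le$'' in the second.

For ``$\ge$'' we show that $\tau_S-\tau_T\le D\coloneqq d(S,T)$. Note that $\tau_T\ge-D$ on $S$ and $\tau_S\le D$ on $T$. If $x\in J^+(S)$, then every $s\in S$ with $s\le x$ satisfies $\tau_T(x)\ge\tau_T(s)+d(s,x)\ge d(s,x)-D$, so $\tau_T(x)\ge\tau_S(x)-D$. The case $x\in J^-(T)$ is dual. For all other $x$ we have $\tau_S(x)<0<\tau_T(x)$.
\end{proof}

\subsection{Geodesics and intersections of balls}

\begin{prp}\label{prp:geodesic}
The curves $c_{ST}(t)\coloneqq Z((1-t)\tau_S+t\tau_T)$ form a conical bicombing on $\Cauchy_X$. In particular, $\Cauchy_X$ is geodesic.
\end{prp}

\begin{proof}
The curves are defined because $\F$ is convex. By Proposition~\ref{prp:retract}, $c_{ST}:[0,1]\to\Cauchy_X$ is Lipschitz with constant $d_J(S,T)$. As it joins $S$ to $T$, it is a constant speed geodesic if $d_J(S,T)<\infty$. The conical inequality follows from the same proposition.
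\end{proof}

\begin{prp}\label{prp:helly}
The space $\Cauchy_X$ is finitely hyperconvex. If all depths are infinite, it is hyperconvex.
\end{prp}

\begin{proof}
Let $d_J(S_i,S_j)\le r_i+r_j$ for all $i,j$ in an index set containing $0$, and write $\tau_i=\tau_{S_i}$. Put
\[
 a=\sup_i(\tau_i-r_i),\qquad b=\inf_i(\tau_i+r_i),\qquad f=\max\{a,\min\{b,\tau_0\}\}.
\]
By Proposition~\ref{prp:retract} we have $\tau_0-r_0\le a\le b\le\tau_0+r_0$. So $f$ is rushing and $a\le f\le b$, that is, $\|f-\tau_i\|_\infty\le r_i$ for all $i$. If $f\in\F$, then $Z(f)$ lies in all balls $\bar B(S_i,r_i)$.

For a finite family, $f\in\F$ follows from $\min_i\tau_i\le f\le\max_i\tau_i$. If all depths are infinite, then by Proposition~\ref{prp:duality} the function $\tau_0$ tends to $+\infty$ resp.~$-\infty$ along every future resp.~past inextendible timelike curve. In this case $f\in\F$ follows from $|f-\tau_0|\le r_0$.
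\end{proof}

\subsection{Completeness and hyperconvexity}

For $S\in\Cauchy_X$ and a future inextendible timelike curve $\gamma$, Lemmas~\ref{lem:cauchy} and~\ref{lem:tau} give
\begin{equation}\label{eq:sup}
 d(S,\gamma)=\sup_t\tau_S(\gamma(t))>0 .
\end{equation}

\begin{prp}\label{prp:complete}
The space $\Cauchy_X$ is complete if and only if all depths are positive.
\end{prp}

\begin{proof}
Assume that all depths are positive, and let $(S_n)$ be a Cauchy sequence. Then $\tau_{S_n}$ converges uniformly to a rushing function $f$. If $f\le0$ on a future inextendible timelike curve $\gamma$, then Proposition~\ref{prp:duality} and \eqref{eq:sup} give
\[
 \dep(\gamma)\le d(S_n,\gamma)\le\|\tau_{S_n}-f\|_\infty\to0,
\]
which is excluded. With the dual statement we get $f\in\F$, and $S_n=Z(\tau_{S_n})\to Z(f)$.

Conversely, suppose that $\dep(\gamma)=0$, where $\gamma$ is future inextendible without loss of generality. Fix $S\in\Cauchy_X$ and put $S_n=S\vee V_{1/n}$, with $V_c$ as in Proposition~\ref{prp:duality}. For $m\ge n$ we have $I^-(S_n)\subset I^-(S_m)$ and
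\[
 I^-(S_m)\setminus I^-(S_n)\subset I^-(\gamma)\setminus V_{1/n}.
\]
Points $x,y$ of the right side satisfy $d(x,y)\le d(x,\gamma)\le1/n$. So $d_J(S_n,S_m)\le1/n$ by Lemma~\ref{lem:diam}. A limit $T$ of this Cauchy sequence would satisfy $d(T,\gamma)\le d(S_n,\gamma)+d_J(S_n,T)\to0$, contradicting \eqref{eq:sup}.
\end{proof}

\begin{prp}\label{prp:hyper}
If $\Cauchy_X$ is hyperconvex, then all depths are infinite.
\end{prp}

\begin{proof}
Hyperconvexity implies completeness, so all depths are positive. Suppose that $0<\dep(\gamma)<\infty$, with $\gamma$ future inextendible. By Proposition~\ref{prp:duality} there is $S\in\Cauchy_X$ with $r\coloneqq\frac12d(S,\gamma)<\dep(\gamma)$. Put $S_n=S\vee I^-(\gamma(n))$. All sets $I^-(S_m)\setminus I^-(S_n)$ lie in $I^-(\gamma)\setminus I^-(S)$, which has diameter at most $d(S,\gamma)$. Hence $d_J(S_n,S_m)\le2r$, and there is $T\in\bigcap_n\bar B(S_n,r)$. Since $\gamma(n)\in J^-(S_n)$,
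\[
 \tau_T(\gamma(n))\le\tau_{S_n}(\gamma(n))+r\le r\qquad\text{for all }n.
\]
Thus $d(T,\gamma)\le r<\dep(\gamma)$, contradicting Proposition~\ref{prp:duality}.
\end{proof}

\subsection{Local compactness and properness}

Since $d_J(S,T)=\sup_T|\tau_S|$, we have
\begin{equation}\label{eq:ball}
 \bar B(S,r)=\bigl\{T\in\Cauchy_X\mid T\subset\{|\tau_S|\le r\}\bigr\}.
\end{equation}

\begin{lem}\label{lem:blaschke}
For compact $K\subset X$, the set $\{T\in\Cauchy_X\mid T\subset K\}$ is compact with respect to $d_J$.
\end{lem}

\begin{proof}
Fix a metric inducing the topology of $K$, and let $(T_n)$ be a sequence in this set. By Blaschke's theorem \cite[Theorem~7.3.8]{BBI01}, we may assume that it converges in Hausdorff distance to a compact set $T\subset K$. As $d$ is uniformly continuous on $K\times K$, we get $d_J(T,T)=\lim d_J(T_n,T_n)=0$ and $d_J(T_n,T)\to d_J(T,T)=0$. In particular, $T$ is achronal.

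Let $\gamma$ be an inextendible timelike curve, with $\gamma(t_n)\in T_n$. By Lemma~\ref{lem:curves} the $t_n$ are bounded, and $\gamma(t)\in T$ for each of their accumulation points $t$. So $T$ is a Cauchy set.
\end{proof}

\begin{prp}\label{prp:loccpt}
If $X$ is spatially compact, then $\Cauchy_X$ is locally compact. Conversely, if some ball $\bar B(S,r)$ with $r>0$ is compact, then $X$ is spatially compact.
\end{prp}

\begin{proof}
Let $S$ be a compact Cauchy set and $U$ a relatively compact open neighborhood of $S$. By Lemma~\ref{lem:tau} there is $r>0$ with $|\tau_S|>r$ on $\partial U$. Every point outside $U$ is joined to $S$ by a timelike curve crossing $\partial U$, so $|\tau_S|>r$ outside $U$. Hence $\{|\tau_S|\le r\}$ is compact, and so is $\bar B(S,r)$ by \eqref{eq:ball} and Lemma~\ref{lem:blaschke}.

Now let $S\in\Cauchy_X$ be arbitrary and assume that $\bar B(S,r)$ is compact. Exhaust the past set $W=\{\tau_S<r\}$ by an increasing sequence of compact sets $K_n$, and put $S_n=S\vee I^-(K_n)$. Then $I^-(S)\subset I^-(S_n)\subset W$, so $0\le\tau_S\le r$ on $S_n$. Thus $S_n\in\bar B(S,r)$, and we may assume $S_n\to T$.

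Each $y\in W$ lies in $J^-(S_n)$ for large $n$, so $\tau_T(y)\le0$. Hence $\overline W\subset J^-(T)$, and $W$ is tame. It follows that $R\coloneqq S\vee W=\partial W$ is a Cauchy set, with $R\subset J^-(T)$ and $\tau_S=r$ on $R$. We show that $R$ is compact.

Fix $n$ with $d_J(S_n,T)<r$. Given $y\in R$, choose $s\in S$ with $d(s,y)=r$. Since $d(S_n,y)\le d(S_n,T)<r$, the point $s$ does not lie on $S_n$. As $S\subset J^-(S_n)$, it lies in $I^-(S_n)\setminus I^-(S)\subset I^-(K_n)$. Therefore $R\subset J^+(C)$ for the compact set $C=S\cap J^-(K_n)$. So $R$ is a closed subset of $J^+(C)\cap J^-(R)$, which is compact by Lemma~\ref{lem:cauchy}.
\end{proof}

\begin{prp}\label{prp:proper}
The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Cauchy_X$ is proper.
\item $X$ is spatially compact and $\Cauchy_X$ is hyperconvex.
\item $X$ is spatially compact and $\Cauchy_X$ is complete.
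\item $\tau_S:X\to\R$ is a proper map for some, equivalently for every, $S\in\Cauchy_X$.
\end{enumerate}
\end{prp}

\begin{proof}
Assume (a). Then $X$ is spatially compact by Proposition~\ref{prp:loccpt}. Finite hyperconvexity and compactness of balls give hyperconvexity, so (b) holds. Clearly (b) implies (c). Under (c), $\Cauchy_X$ is a complete, locally compact, geodesic metric space, and hence proper by the Hopf--Rinow theorem \cite[Theorem~2.5.28]{BBI01}.

Assume (b), and let $S\in\Cauchy_X$ and $r>0$. All depths are infinite, so $\tau_S\pm r\in\F$. The set $\{|\tau_S|<r\}$ lies in $J^+(Z(\tau_S+r))\cap J^-(Z(\tau_S-r))$, which is compact by (A2). So $\tau_S$ is proper. Finally, if $\tau_S$ is proper for one $S$, then $S$ is compact and $d_J$ is finite. All balls around $S$ are compact by \eqref{eq:ball} and Lemma~\ref{lem:blaschke}, which gives (a).
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:smooth}}

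The unconditional statements of Theorem~\ref{thm:main} are contained in Propositions~\ref{prp:geodesic} and~\ref{prp:helly}. Part (i) is Proposition~\ref{prp:complete}, part (ii) follows from Propositions~\ref{prp:helly} and~\ref{prp:hyper}, and part (iii) is Proposition~\ref{prp:loccpt}. Part (iv) follows from (i), (ii), and Proposition~\ref{prp:proper}.

Part (i) of Theorem~\ref{thm:smooth} is a consequence of Proposition~\ref{prp:rays}. Part (iii) follows from Theorem~\ref{thm:main} and Examples~\ref{ex:proper} and~\ref{ex:complete}.

For part (ii), let $S$ be a compact Cauchy hypersurface. By Proposition~\ref{prp:proper} it suffices to show that $\tau_S$ is proper if and only if all $S$-rays have infinite length. If $\tau_S$ is proper, then it is unbounded along every $S$-ray by Lemma~\ref{lem:curves}, so these have infinite length.

If it is not, then up to time reversal there are $r>0$ and a sequence $(y_n)$ without accumulation point such that $0<\tau_S(y_n)\le r$. Let $\sigma_n:[0,a_n]\to M$ be geodesics of length $\tau_S(y_n)$ from $S$ to $y_n$, with initial velocities $v_n$ of unit length for an auxiliary Riemannian metric. Writing $|v|=\sqrt{-g(v,v)}$, we have $\tau_S(\sigma_n(t))=t|v_n|\le r$, since $\tau_S$ is rushing. We may assume $v_n\to v$. Let $\sigma:[0,b)\to M$ be the future inextendible causal geodesic with initial velocity $v$. As in Proposition~\ref{prp:rays}, $\liminf a_n\ge b$, so $\tau_S(\sigma(t))=t|v|\le r$ for all $t<b$. The curve $\sigma$ leaves the compact set $S=\tau_S^{-1}(0)$, so $|v|>0$. After rescaling, it is an $S$-ray of length at most $r$. \qed

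\subsection{Proof of Theorem~\ref{thm:Q}}

We use Toru\'nczyk's theorem \cite{To80}: a separable, locally compact absolute neighborhood retract is a Hilbert cube manifold if, for every $k$, any two continuous maps from $[0,1]^k$ into it can be uniformly approximated by continuous maps with disjoint images.

The metric space $\Cauchy_M$ is locally compact, and it is $\sigma$-compact by Lemma~\ref{lem:blaschke}. Fix $S_0\in\Cauchy_M$. By Proposition~\ref{prp:retract}, $\Cauchy_M$ is isometric to a retract of the convex subset $(\F-\tau_{S_0})\cap\ell^\infty(M)$ of $\ell^\infty(M)$. It is thus contractible, and an absolute retract by Dugundji's theorem \cite{Du51}. It remains to find continuous self-maps $\Phi_\varepsilon,\Psi_\varepsilon$ of $\Cauchy_M$ with disjoint images that converge to the identity uniformly on compact sets as $\varepsilon\searrow0$.

With $\theta$ as in \eqref{eq:theta}, we have $\tau_S+\varepsilon\theta\in\F$. Put $\Phi_\varepsilon(S)=Z(\tau_S+\varepsilon\theta)$. This map is $1$-Lipschitz and moves points by at most $\varepsilon$. The function $\tau_S+\varepsilon\theta$ vanishes on $\Phi_\varepsilon(S)$ and is strictly increasing for $\le$. So no two distinct points of $\Phi_\varepsilon(S)$ are causally related.

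To define $\Psi_\varepsilon$, we first check that $(S,p)\mapsto S\vee I^-(p)$ is continuous on $\Cauchy_M\times M$. By Lemma~\ref{lem:diam} it is $1$-Lipschitz in $S$. Let $p,q\ll p_+$, and consider the compact set $C=J^+(S)\cap J^-(p_+)$. If $x,y\in I^-(q)\setminus(I^-(S)\cup I^-(p))$, then $x\in C$ and $d(x,y)\le d(x,q)=d(x,q)-d(x,p)$. Hence
\[
 d_J\bigl(S\vee I^-(p),S\vee I^-(q)\bigr)\le\sup_{x\in C}|d(x,p)-d(x,q)|,
\]
which tends to $0$ as $q\to p$.

Now fix an inextendible timelike curve $\gamma:\R\to M$, and let $t_S$ be the zero of the strictly increasing function $\tau_S\circ\gamma$. It depends continuously on $S$ by Proposition~\ref{prp:retract}. So $\Psi_\varepsilon(S)\coloneqq S\vee I^-(\gamma(t_S+\varepsilon))$ is jointly continuous in $S$ and $\varepsilon\ge0$, and $\Psi_0$ is the identity. For $\varepsilon>0$, the point $p=\gamma(t_S+\varepsilon)$ lies in $I^+(S)$, where $\Psi_\varepsilon(S)$ coincides with $\partial I^-(p)$. Since $\dim M\ge2$, it follows that $\Psi_\varepsilon(S)$ contains a null geodesic segment ending at $p$. Thus $\Phi_\varepsilon$ and $\Psi_\varepsilon$ have disjoint images. \qed

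\appendix

\section{A Lorentzian length space on which $d_J$ degenerates}\label{app:question}

A \emph{strong Cauchy set} is a set met exactly once by each inextendible causal curve. Lange and Peteranderl ask in \cite[Subsection~5.3]{LP26} whether $d_J$ can fail to be an extended metric on the strong Cauchy sets of a countably generated Lorentzian length space in the sense of \cite{BMS25}. It can. We use the definitions as recalled in \cite[Subsection~2.2]{LP26}.

Let $X=\R^2$ carry its usual topology and the causal order $\le$ of the Minkowski metric $g_0=-dt^2+dx^2$, with Lorentzian distance $d_0$. Let $\omega:\R\to[0,\infty)$ be smooth with zero set $[-1,1]$. Define $d(p,q)$ as the supremum of $\int_c\omega(t)\,ds_0$ over all causal curves $c$ from $p$ to $q$, and as $0$ if there are none. Then (A1) holds.

The Lorentzian distances $d_\varepsilon$ of the globally hyperbolic metrics $(\omega+\varepsilon)^2g_0$ satisfy $d\le d_\varepsilon\le d+\varepsilon d_0$, so $d$ is continuous. The $d_\varepsilon$-maximal geodesics between two given points $p\le q$ are $1$-Lipschitz graphs over the $t$-axis. They subconverge to a causal curve along which $d$ is additive, that is, to a $d$-maximal curve. The compactness axiom holds because chronological diamonds of $d$ lie in Minkowski diamonds.

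Suppose that $p\not\le q$. Then one of the null coordinates $t\pm x$, call it $u$, satisfies $u(p)>u(q)$. There is a point $z$ in the Minkowski chronological past of $p$ with $u(z)>u(q)$ and $t(z)<-1$. It satisfies $d(z,p)>0=d(z,q)$. Hence $d$ distinguishes points, and its maximal causal relation is $\le$. So $(X,d)$ is a Lorentzian length space, countably generated by the points with $t\in\mathbb Z$ and $x=0$.

The lines $\{t=a\}$ with $|a|\le1$ are distinct strong Cauchy sets, and any two of them have $d_J$-distance $0$. They are also achronal, and $X$ satisfies all standing assumptions except for the existence of timelike curves in (A4).

\end{document}
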